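# A short proof of the wavelet inversion formulas on matrix spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ólafsson, Ournycheva and Rubin obtained a Calderón formula with matrix-valued scales and inversion formulas for the matrix Radon transform and Riesz potentials. We derive all of these from two short lemmas, for a larger class of functions. We also show that a uniform bound which the original argument uses without proof has to be part of the hypothesis. It is automatic if the admissibility integral converges absolutely. Under conditional convergence alone, the formulas can fail for a Schwartz wavelet and a Gaussian function.

## 1. The theorem and its background

### Notation

Fix $n\ge m\ge1$. Let $M_n$ be the space of real $n\times m$ matrices, with Euclidean norm $\|x\|$, and put $|x|_m=\det(x'x)^{1/2}$. The Fourier transform is $\hat f(y)=\int e^{i\operatorname{tr}(y'x)}f(x)\,dx$. *Radial* means invariant under $x\mapsto\gamma x$ for $\gamma\in O(n)$. The radial functions are exactly the functions of $x'x$.

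Let $P$ be the cone of positive definite $m\times m$ matrices, and write $A<B$ if $B-A\in P$. The measure $d_*s=(\det s)^{-(m+1)/2}\prod_{i\le j}ds_{ij}$ is invariant under $s\mapsto gsg'$ for $g\in GL_m(\mathbb R)$, and under $s\mapsto s^{-1}$. We use two textbook integrals [7, §2.1]:

$$\int_P e^{-\operatorname{tr}(sr)}(\det s)^\zeta\,d_*s=\Gamma_m(\zeta)(\det r)^{-\zeta}\qquad\Big(r\in P,\ \operatorname{Re}\zeta>\frac{m-1}2\Big),\tag{1}$$

$$\int_{M_n}F(x'x)\,dx=b_n\int_PF(s)(\det s)^{n/2}\,d_*s,\qquad b_n=\frac{\pi^{nm/2}}{\Gamma_m(n/2)}.\tag{2}$$

Here $\Gamma_m$ is the multivariate gamma function. Formula (2) holds because the image of $|x|_m^{-n}dx$ in $P$ is $GL_m$-invariant, hence a multiple of $d_*s$, and a Gaussian gives the constant. By (1) and (2), $|x|_m^{-\beta}$ is locally integrable for $\beta<n-m+1$. Being homogeneous, it is then tempered.

Let $0\le k\le n-m$. For $\gamma\in O(n)$, let $\xi$ be the matrix of its last $n-k$ columns. The Radon transform and its dual are

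$$Rf(\xi,t)=\int_{M_k}f\Big(\gamma\binom{\omega}{t}\Big)d\omega\quad(t\in M_{n-k}),\qquad R^*\varphi(x)=\int_{O(n)}\varphi(\xi,\xi'x)\,d\gamma ,$$

where $d\gamma$ has mass one and $M_0$ is a point of mass one. Put $C_k=(2\pi)^{km}b_{n-k}/b_n$.

A finite complex measure $\nu$ on $M_{n-k}$ has *symmetric profile* $u$ if $\hat\nu(z)=u(z'z)$ for $z$ of rank $m$, and

$$u(a^{1/2}ra^{1/2})=u(r^{1/2}ar^{1/2})\qquad(a,r\in P).$$

Such a measure is radial. Let $\nu_a$ be its image under $t\mapsto ta^{1/2}$, and set

$$K_\alpha(A,B)=\int_{A<s<B}u(s)(\det s)^{-\alpha/2}\,d_*s .$$

Call $u$ *$\alpha$-admissible with constant $c$* if

- **(H1)** $K_\alpha(A,B)\to c$ as $A\to0$ and $B^{-1}\to0$;
- **(H2)** $\limsup_{\varepsilon\to0,\,\rho\to\infty}\ \sup_{r\in P}|K_\alpha(\varepsilon r,\rho r)|<\infty$.

Both conditions hold whenever $c=\int_Pu(s)(\det s)^{-\alpha/2}d_*s$ is finite as a Lebesgue integral.

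**Theorem 1.** *Let $0\le k\le n-m$, and let $\nu$ be a finite measure on $M_{n-k}$ with symmetric profile $u$. Let $f\in L^2(M_n)\cap L^p(M_n)$, where $1\le p<\infty$ and $pk<n-m+1$. For $0<\varepsilon<\rho<\infty$ put*

$$T_{\varepsilon,\rho}f=\int_{\varepsilon I<a<\rho I}R^*(\nu_a*Rf)\,(\det a)^{-k/2}\,d_*a ,$$

*with convolution in the variable $t$. The integrals converge absolutely almost everywhere, and*

$$\widehat{T_{\varepsilon,\rho}f}(y)=C_k\,K_k(\varepsilon y'y,\rho y'y)\,\hat f(y).\tag{3}$$

*If $u$ is $k$-admissible with constant $c$, then $T_{\varepsilon,\rho}f\to C_k\,c\,f$ in $L^2$ as $\varepsilon\to0$ and $\rho\to\infty$.*

### Previous results

Theorem 1 contains the central results of Ólafsson, Ournycheva and Rubin [1]. All references to [1] are to its arXiv version.

- For $k=0$ we have $R^*(\nu_a*Rf)=f*\nu_a$ and $C_0=1$, and every $f\in L^2$ is allowed. This is the Calderón formula [1, Theorem 3.3].
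- For $k\ge1$, $p=1$ and $d\nu=w\,dt$, it is the Radon inversion formula [1, Theorem 5.7]. By (2), the constant $c_w$ there equals $C_kc$.

The other inversion theorems of [1], namely 4.1, 5.6 and 5.8, are proved in Section 3.

The proof of Theorem 5.7 in [1] uses the projection-slice theorem, Radon duality, a matrix Smith–Solmon formula and three lemmas on intertwining operators. Theorems 4.1 and 5.6 use results quoted from [2, 3]: an analytically continued functional equation, weighted estimates for Riesz potentials, and a generalized Fuglede formula. I know of no simpler earlier proof for $m\ge2$. The survey [4] refers to [1] for the $L^2$ theory. For $m=1$, stronger results are due to Rubin [5] and to Izuki, Noi, Sawano and Tanaka [6].

### What is new

**A shorter, self-contained proof.** We sum over the scales first, which turns $T_{\varepsilon,\rho}$ into convolution with one radial measure. Its Fourier transform is determined by radial test functions, and on these it can be read off from (2). None of the auxiliary results listed above is assumed. Beyond (1) and (2), we use only basic Euclidean Fourier analysis, including the Hausdorff–Young inequality.

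Two ingredients are borrowed. The change of variables in (5) below comes from [1]. Writing a filtered backprojection as a convolution is classical in tomography; see [5, 8].

**More functions.** The assumption $f\in L^1$ in [1, Theorem 5.7] is relaxed. For example, every $f\in L^2$ is allowed when $2k\le n-m$. The range of $p$ for Riesz potentials is also enlarged.

**A correction.** The hypothesis in [1] is that the admissibility integral "is finite", and that integral is written as the limit (H1). The proofs then use (H2) without justification. If finiteness means Lebesgue integrability, (H2) is automatic and Theorem 1 gives the results of [1] as stated. If it means (H1) alone, then Theorems 3.3 and 5.7 of [1] are false, as Section 4 shows. For the Calderón formula, (H2) is also necessary, so Theorem 1 covers every wavelet for which the original statement is true. Section 4 is not used in the other proofs.

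## 2. Proof of Theorem 1

The first lemma is a version of the convolution theorem.

**Lemma 2.** *Let $1\le p\le2$ and $0\le p\beta<n-m+1$. Let $\kappa$ be a complex Radon measure on $M_n$ with $|\kappa|\le\kappa^+$, where $\kappa^+$ is a positive tempered measure. Suppose that the Fourier transforms of both measures are functions of size $O(|y|_m^{-\beta})$. Then for $f\in L^p$, the function $|f|*\kappa^+$ is locally integrable and tempered, and $\widehat{f*\kappa}=\hat f\hat\kappa$.*

*Proof.* For every Schwartz function $\phi$ we have $|y|_m^{-\beta}\phi\in L^p$. So if $g$ is a Gaussian, Hausdorff–Young gives $\kappa^+*g\in L^{p'}$, and Hölder gives $|f|*\kappa^+*g\le C\|f\|_p$. Hence the integrals of $|f|*\kappa^+$ over unit balls are uniformly $O(\|f\|_p)$. For fixed $\phi$, the left side of

$$\int(f*\kappa)\,\hat\phi=\int\hat f\,\hat\kappa\,\phi$$

is therefore continuous in $f\in L^p$. So is the right side, since $\|\hat f\|_{p'}\le C\|f\|_p$. The two sides agree for Schwartz $f$, hence for all $f\in L^p$. ∎

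For a finite measure $\lambda$ on $M_{n-k}$, let $\lambda^\sharp$ be the average of $d\omega\otimes\lambda$ over $O(n)$:

$$\int\phi\,d\lambda^\sharp=\iiint\phi\Big(\gamma\binom{\omega}{t}\Big)\,d\omega\,d\lambda(t)\,d\gamma .$$

This is a radial tempered measure on $M_n$. A translation in $\omega$ gives $Rf(\xi,\xi'x-t)=\int f\big(x-\gamma\binom\omega t\big)d\omega$. Thus, whenever the integrals converge absolutely,

$$R^*(\lambda*Rf)=f*\lambda^\sharp.\tag{4}$$

**Lemma 3.** *If $\hat\lambda(z)=h(z'z)$, then $\widehat{\lambda^\sharp}(y)=C_k\,|y|_m^{-k}\,h(y'y)$.*

*Proof.* Since $h$ is bounded and $k\le n-m$, both sides are radial tempered distributions. It suffices to test them on a radial Schwartz function $\phi(y)=\phi_0(y'y)$. Then $\hat\phi$ is radial, so the average over $\gamma$ drops out. Fourier inversion in $\omega$, followed by (2) in $M_{n-k}$ and in $M_n$, gives

$$\begin{aligned}\int\hat\phi\,d\lambda^\sharp&=(2\pi)^{km}\int_{M_{n-k}}\phi_0(z'z)\,h(z'z)\,dz\\&=(2\pi)^{km}b_{n-k}\int_P\phi_0(s)\,h(s)\,(\det s)^{(n-k)/2}\,d_*s\\&=C_k\int_{M_n}\phi(y)\,h(y'y)\,|y|_m^{-k}\,dy.\qquad∎\end{aligned}$$

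*Proof of Theorem 1.* Replacing $p$ by $\min(p,2)$, we may assume $p\le2$. With $\alpha=k$, define

$$\lambda=\int_{\varepsilon I<a<\rho I}\nu_a\,(\det a)^{-\alpha/2}\,d_*a ,$$

and define $\lambda^+$ in the same way from $|\nu|$ and $\operatorname{Re}\alpha$. The domain of integration is relatively compact in $P$, so both are finite radial measures. For $r=z'z\in P$ we have $\hat\nu_a(z)=u(a^{1/2}ra^{1/2})=u(r^{1/2}ar^{1/2})$. The substitution $s=r^{1/2}ar^{1/2}$ gives

$$\hat\lambda(z)=|z|_m^{\alpha}\,K_\alpha(\varepsilon z'z,\rho z'z).\tag{5}$$

By Lemma 3, Lemma 2 applies to $\lambda^\sharp$ and $(\lambda^+)^\sharp$ with $\beta=k$. This gives absolute convergence almost everywhere, so $T_{\varepsilon,\rho}f=f*\lambda^\sharp$ by (4) and Fubini. The factor $|y|_m^{-k}$ in Lemma 3 cancels the determinant factor in (5), which proves (3).

Finally, by Plancherel,

$$\|T_{\varepsilon,\rho}f-C_kcf\|_2^2=\frac{C_k^2}{(2\pi)^{nm}}\int\big|K_k(\varepsilon y'y,\rho y'y)-c\big|^2\,|\hat f(y)|^2\,dy .$$

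The integrand tends to zero almost everywhere by (H1). By (H2) it is eventually dominated by a multiple of $|\hat f|^2$, so the integral tends to zero. ∎

## 3. The other inversion formulas

The Riesz potential is $I^\alpha f=f*\mu_\alpha$, where, as in [1, §2.2],

$$\mu_k=C_k^{-1}\delta_0^\sharp\qquad(k=0,1,\dots,n-m),$$

$$d\mu_\alpha=\frac{\Gamma_m((n-\alpha)/2)}{2^{\alpha m}\pi^{nm/2}\,\Gamma_m(\alpha/2)}\,|x|_m^{\alpha-n}\,dx\qquad(m-1<\operatorname{Re}\alpha<n-m+1).$$

**Theorem 4.** *Let $\alpha$ lie in either range, and let $f\in L^2\cap L^p$ with $1\le p<\infty$ and $p\operatorname{Re}\alpha<n-m+1$. Let $\nu$ be a finite measure on $M_n$ whose profile is symmetric and $\alpha$-admissible with constant $c$. Then, as $\varepsilon\to0$ and $\rho\to\infty$,*

$$\int_{\varepsilon I<a<\rho I}(\nu_a*I^\alpha f)\,(\det a)^{-\alpha/2}\,d_*a\longrightarrow cf\quad\text{in }L^2 .$$

*Proof.* We first show that $\hat\mu_\alpha=|y|_m^{-\alpha}$. In the first range this is Lemma 3. In the second we use the classical Gaussian argument ([9, Ch. V, §1]; see [3] for matrices). For Schwartz $\phi$ and $s\in P$,

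$$\int e^{-\operatorname{tr}(sy'y)}\phi(y)\,dy=(4\pi)^{-nm/2}(\det s)^{-n/2}\int e^{-\operatorname{tr}(s^{-1}x'x)/4}\,\hat\phi(x)\,dx .$$

Integrate against $(\det s)^{\alpha/2}d_*s/\Gamma_m(\alpha/2)$ and apply (1), after substituting $s\mapsto s^{-1}$ on the right. The result is $\int|y|_m^{-\alpha}\phi\,dy=\int\hat\phi\,d\mu_\alpha$. Fubini applies because $|y|_m^{-\operatorname{Re}\alpha}$ and $|x|_m^{\operatorname{Re}\alpha-n}$ are both tempered.

Again assume $p\le2$. Since $|\mu_\alpha|$ is a multiple of $\mu_{\operatorname{Re}\alpha}$, Lemma 2 applies to $\mu_\alpha$. Define $\lambda$ and $\lambda^+$ as before, now on $M_n$. As $\lambda^+*|f|\in L^p$, Fubini shows that the truncated integral equals $(\lambda*f)*\mu_\alpha$. By (5), its Fourier transform is $K_\alpha(\varepsilon y'y,\rho y'y)\hat f(y)$. Plancherel and dominated convergence finish the proof. ∎

**Inversion of Riesz potentials [1, Theorem 4.1].** That theorem assumes $1\le p<n/(\operatorname{Re}\alpha+m-1)$. This implies

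$$\operatorname{Re}\alpha\le p\operatorname{Re}\alpha<n-p(m-1)\le n-m+1,$$

so its orders and exponents are covered. Its wavelet $w$ is a Schwartz function with symmetric profile, and $\hat w$ vanishes near the matrices of rank less than $m$. The distance from $y$ to those matrices is its least singular value, which is at most $|y|_m^{1/m}$. Taylor's formula therefore gives $|\hat w(y)|\le C(N)\,|y|_m^N$ for every $N\ge0$. Hence

$$|\hat w(y)|\,|y|_m^{-n-\operatorname{Re}\alpha}\le C|\hat w(y)|^{1/2}\in L^1 .$$

By (2), the admissibility integral converges absolutely. So Theorem 4 gives [1, Theorem 4.1] exactly as stated, and hypothesis (b) of that theorem is redundant.

Our range of $p$ can be strictly larger. For $n=3$, $m=2$, $\alpha=1$ it is $p<2$ in place of $p<3/2$. In particular, the bound $p<n/(\operatorname{Re}\alpha+m-1)$ is not necessary for the existence of $I^\alpha f$, a point left open in [1, 3].

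**Radon inversion through Riesz potentials [1, Theorem 5.6].** Formula (4) with $\lambda=\delta_0$ reads $R^*Rf=C_kI^kf$. So Theorem 4 gives

$$\int_{\varepsilon I<a<\rho I}(w_a*R^*Rf)\,(\det a)^{-k/2}\,d_*a\longrightarrow C_kcf .$$

The formula printed in [1] omits $R^*$ and puts $C_k$ on the other side. These are misprints.

**The ridgelet reproducing formula [1, Theorem 5.8].** For integrable radial functions $w,v$ on $M_{n-k}$, the ridgelet transforms are $U_af=w_a*Rf$ and $V_a^*\varphi=R^*(v_a*\varphi)$. Thus $V_a^*U_af=R^*((v*w)_a*Rf)$, and Theorem 1 applies whenever $v*w$ is admissible.

## 4. Condition (H2) cannot be dropped

**Theorem 5.**

*(a) Let $k=0$ and assume (H1). Then $T_{\varepsilon,\rho}f\to cf$ in $L^2$ for every $f\in L^2$ if and only if (H2) holds.*

*(b) Let $m=2$, and let $k$ be even with $0\le k\le n-2$. There is a Schwartz function $w$ on $M_{n-k}$, with a symmetric profile satisfying (H1) for $\alpha=k$, such that for $f(x)=e^{-\|x\|^2}$ and every $\rho>0$,*

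$$\|T_{\varepsilon,\rho}f\|_2\to\infty\qquad(\varepsilon\to0).$$

*Proof of (a).* Sufficiency is Theorem 1. By (3), the operator norm of $T_{\varepsilon,\rho}$ is $\sup_r|K_0(\varepsilon r,\rho r)|$. If (H2) fails, these norms are unbounded along a sequence $\varepsilon_j\to0$, $\rho_j\to\infty$. The uniform boundedness principle then gives an $f$ for which $T_{\varepsilon_j,\rho_j}f$ is unbounded. ∎

*Proof of (b).* **The wavelet.** Take a nonzero $G\in C_c^\infty(1,2)$ and put

$$H(\sigma)=\int_0^\infty G''(\sigma+t)\,t^{-1/2}\,dt .$$

Then $H$ is smooth on $\mathbb R$ and vanishes for $\sigma\ge2$. Fubini and the beta integral give

$$\int_b^\infty H(\sigma)\sqrt{\sigma-b}\,d\sigma=\frac\pi2\int_b^\infty G''(v)(v-b)\,dv=\frac\pi2\,G(b).\tag{6}$$

In particular, $H$ is not identically zero on $(0,2)$. Define

$$u(s)=(\det s)^{k/2}\,(\operatorname{tr}s)\,H(\operatorname{tr}s),\qquad\hat w(z)=u(z'z).$$

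The profile $u$ is symmetric because it depends only on the trace and determinant. Since $k$ is even, $\hat w\in C_c^\infty$, so $w$ is Schwartz.

Write $s=g_\theta\operatorname{diag}(\sigma,\tau)g_\theta'$, where $g_\theta$ is the rotation by $\theta\in[0,\pi)$. On $\sigma>\tau>0$ we have $d_*s=(\sigma-\tau)(\sigma\tau)^{-3/2}d\sigma\,d\tau\,d\theta$. So $K_k(A,B)$ is the integral, over all $(\sigma,\tau,\theta)\in(0,\infty)^2\times[0,\pi)$ with $A<s<B$, of

$$\frac{(\sigma^2-\tau^2)_+\,H(\sigma+\tau)}{(\sigma\tau)^{3/2}}=\sqrt\sigma\,H(\sigma)\,\tau^{-3/2}+E(\sigma,\tau).\tag{7}$$

The remainder $E$ defined by (7) is integrable on $(0,\infty)^2$. Indeed, it vanishes for $\sigma\ge2$, it is $O((\sigma\tau)^{-1/2})$ for $\tau<\sigma<2$, and $\int_\sigma^\infty|E|\,d\tau=2|H(\sigma)|$.

**Condition (H1) holds.** Let $A<I$ and $B>2I$. The condition $s<B$ holds on the support of $u$, so $K_k(A,B)$ is the integral of (7) over $s>A$. The contribution of $E$ has a limit as $A\to0$, by dominated convergence. We show that the contribution $J(A)$ of the first term tends to zero.

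Let $A_{ij}$ be the entries of $g_\theta'Ag_\theta$, and put $q=\det A/A_{22}$. Then $0<q\le A_{11}<1$, and $s>A$ means

$$\sigma>A_{11},\qquad\tau>A_{22}\,\frac{\sigma-q}{\sigma-A_{11}} .$$

Integrate in $\tau$, and use (6) with $G(A_{11})=0$ to insert the term $-1$:

$$J(A)=2\int_0^\pi A_{22}^{-1/2}\int_{A_{11}}^\infty H(\sigma)\sqrt{\sigma-A_{11}}\,\Big(\sqrt{\frac{\sigma}{\sigma-q}}-1\Big)\,d\sigma\,d\theta .$$

In the inner integral, the factor multiplying $H(\sigma)$ lies between $0$ and $\sqrt\sigma-\sqrt{\sigma-q}\le q/\sqrt\sigma$. Let $a_1\ge a_2$ be the eigenvalues of $A$. Then $A_{22}\ge a_2$ and $\int_0^\pi A_{22}^{-1}d\theta=\pi/\sqrt{a_1a_2}$. Therefore

$$|J(A)|\le C\,a_1a_2\int_0^\pi A_{22}^{-3/2}\,d\theta\le C\pi\sqrt{a_1}\longrightarrow0 .$$

**Divergence.** Fix $r\in P$, and let $r_{ij}$ be the entries of $g_\theta'rg_\theta$. The contribution of $E$ to $\sqrt\varepsilon\,K_k(\varepsilon r,r)$ is $O(\sqrt\varepsilon)$. In the first term of (7), substitute $\tau=\varepsilon t$. The condition $\varepsilon r<s<r$ forces $t>r_{22}$. As $\varepsilon\to0$, its indicator tends almost everywhere to that of

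$$t>r_{22},\qquad0<\sigma<\det r/r_{22}.$$

By dominated convergence,

$$\sqrt\varepsilon\,K_k(\varepsilon r,r)\longrightarrow\Phi(r):=2\int_0^\pi r_{22}^{-1/2}\int_0^{\det r/r_{22}}\sqrt\sigma\,H(\sigma)\,d\sigma\,d\theta .$$

The function $\Phi$ is continuous, and $\Phi(bI)=2\pi b^{-1/2}\int_0^b\sqrt\sigma\,H(\sigma)\,d\sigma$ is nonzero for some $b>0$. So for each fixed $\rho$, we have $|K_k(\varepsilon y'y,\rho y'y)|\to\infty$ on the nonempty open set where $\Phi(\rho y'y)\ne0$. Since $\hat f$ has no zeros, (3), Plancherel and Fatou's lemma give $\|T_{\varepsilon,\rho}f\|_2\to\infty$. ∎
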